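# Particle hopping on a ladder: all finite range dynamics with a given factorized steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite range hop rates on a periodic ladder that preserve a given factorized, pair factorized or cluster factorized steady state. The number of legs and the positive cluster weight are arbitrary. Every solution consists of a reversible part, elementary cycles of one or two particles, and a drive labelled by a matrix that commutes with the transfer matrix. This matrix alone fixes the total current, through a trace formula that is exact on finite rings. For a factorized state with rates depending only on the departure rung, the hops along the legs form a finite-parameter family, and no current can reverse more than once with density. With wider dependence, the current in each leg can be any prescribed polynomial in the fugacity that vanishes at zero, for every cluster weight. This gives exactly solvable ladders with any number of density-driven reversals.

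## 1. Introduction

A driven particle system has no general formula for its steady state, and much of our exact knowledge comes from models whose steady state factorizes. The zero range process (ZRP) [1, 2] and the misanthrope process [3, 4] have a factorized steady state (FSS). Rates of longer range can give a pair factorized state (PFSS) [5] or a cluster factorized state (CFSS) [6]. These solutions are found by grouping the terms of the master equation, as in pairwise balance [7], $h$-balance [8], bunchwise balance [9] or multibalance [10]. Mukherjee [11] applied multibalance to a two-leg ladder, proposed conditions for a FSS and a PFSS, and studied current reversal.

A balance scheme supplies some solutions but does not say how many remain. Characterizations exist for particular forms of the rates, such as generalized ZRPs [12], totally asymmetric multispecies mass transfer [13] and, recently, a long range misanthrope process [14] and multilane exclusion processes [15]. For one leg, Chatterjee and Mohanty [8] found the two-parameter family of asymmetric ZRPs with a FSS. For general local rates, Fredes and Marckert [16] gave algebraic criteria for a Markov or Gibbs measure to be invariant. De Carlo and Gabrielli [17] constructed large families of irreversible dynamics from local cycles, and the gradient condition [18, 19] supplies others. As far as we know, none of these works parametrizes all finite range solutions for a given cluster weight.

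In this article we obtain such a parametrization for ladders with unbounded occupation. Section 2 rewrites the master equation using commuting operators. Section 3 solves the FSS problem of [11] completely, and shows that the sum rule used there is neither necessary nor sufficient. Section 4 contains the main result, Theorem 2, and determines the currents. Other lattice models are treated in section 5, and two lemmas are proved in the Appendix.

## 2. Multibalance and local flows

Consider a periodic ladder with $k$ legs and $L$ rungs. Site $\sigma=(i,s)$, on rung $i$ and leg $s$, holds $\eta_\sigma\in\{0,1,2,\dots\}$ particles. We write $\eta_i$ for the state of rung $i$, $|\cdot|$ for a number of particles, and $\delta_\sigma$ for one particle at $\sigma$. Bonds $e=(\sigma,\sigma')$ join nearest neighbours and point to the right or upwards. A function is *local* if it depends on finitely many rungs, and $\tau$ denotes the shift by one rung to the right.

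A particle hops across a bond, in either direction, with rate $r_{\sigma\sigma'}(\eta)\ge0$. The rates are local, translation covariant, independent of $L$, and zero when $\eta_\sigma=0$. Given a function $g>0$ and $K\ge1$, we ask which rates have the steady state

$$
P(\eta)=\frac{W(\eta)}{Q_{L,N}}\,\delta_{|\eta|,N},\qquad W(\eta)=\prod_{i=1}^L g(\eta_i,\dots,\eta_{i+K}). \tag{1}
$$

We say that the rates *preserve* $W$ if (1) is stationary for all $N$ and all large $L$. A PFSS has $K=1$, and a FSS has $g(a,b)=f(b)$.

Define

$$
(D_\sigma F)(\eta)=\frac{W(\eta-\delta_\sigma)}{W(\eta)}\,F(\eta-\delta_\sigma), \tag{2}
$$

with value zero when $\eta_\sigma=0$. These operators commute and map local functions to local functions. Every rate can be written uniquely as

$$
r_{\sigma\sigma'}=D_\sigma b_{\sigma\sigma'},\qquad b_{\sigma\sigma'}(\xi)=r_{\sigma\sigma'}(\xi+\delta_\sigma)\frac{W(\xi+\delta_\sigma)}{W(\xi)} .
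$$

Through hops $\sigma\to\sigma'$, the configuration $\eta$ loses the flux $WD_\sigma b_{\sigma\sigma'}$ and gains the flux $WD_{\sigma'}b_{\sigma\sigma'}$. The stationary master equation is therefore

$$
\sum_e\nabla_e\, j_e=0,\qquad \nabla_e=D_{\sigma'}-D_\sigma,\qquad j_e=b_{\sigma\sigma'}-b_{\sigma'\sigma}. \tag{3}
$$

A multibalance scheme is a way of grouping the terms of (3).

Only the net flux $j$ enters this equation. The rates with a given $j$ are exactly

$$
r_{\sigma\sigma'}=D_\sigma\big[\mu_e+\max(j_e,0)\big],\qquad r_{\sigma'\sigma}=D_{\sigma'}\big[\mu_e+\max(-j_e,0)\big], \tag{4}
$$

where $\mu_e\ge0$ is any local covariant function. The part containing $\mu_e$ obeys detailed balance, and $\mu_e>0$ makes the dynamics irreducible. It thus suffices to solve the linear equation (3), with no sign constraint.

For averages we use

$$
\langle\!\langle F\rangle\!\rangle=\sum_\eta z^{|\eta|}W(\eta)F(\eta),\qquad \langle F\rangle=\frac{\langle\!\langle F\rangle\!\rangle}{\langle\!\langle 1\rangle\!\rangle}.
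$$

Since $\langle D_\sigma F\rangle=z\langle F\rangle$, the current across $e$ is $z\langle j_e\rangle$.

We treat these sums as formal power series, in which each coefficient is a finite sum. Canonical averages are ratios of the coefficients of $z^N$. Where the series converge they give grand canonical averages, and the density $\rho$ increases strictly with the fugacity $z$.

### 2.1 Loops and squares

A *local flow* $q$ assigns local functions $q_e$ to finitely many bonds of the infinite ladder. Reversing a bond changes the sign of $q_e$. We define

$$
\partial q=\sum_e\nabla_eq_e,\qquad \bar q=\sum_i\tau^iq .
$$

Every covariant flux $j$ has the form $\bar q$: take for $q$ its restriction to one unit cell. Equation (3) then reads $\sum_i\tau^i\partial q=0$.

Two kinds of flow satisfy $\partial q=0$.

* **Loops.** Choose a plaquette and a local function $\psi$. Put $q_e=\psi$ on its four bonds, oriented around the plaquette. This describes one particle going round the plaquette, as in the construction of [17].
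* **Squares.** Choose bonds $e\ne e'$ and a local function $\chi$. Put $q_e=\nabla_{e'}\chi$ and $q_{e'}=-\nabla_e\chi$. This describes two particles that cross $e$ and $e'$ and then return in the same order.

We call a finite sum of loops and squares a *circulation*.

Let $\Lambda$ be a box of consecutive rungs, and let $W_\Lambda$ be the product of the factors $g$ that involve $\Lambda$. With the configuration outside $\Lambda$ fixed, set

$$
\hat F(x)=\sum_{\eta_\Lambda}W_\Lambda(\eta)F(\eta)\prod_{\sigma\in\Lambda}x_\sigma^{\eta_\sigma}. \tag{5}
$$

Site-dependent fugacities of this kind were used for product measures in [12]. Since $W_\Lambda>0$, equation (5) is a bijection between functions of $\eta_\Lambda$ and formal power series. It turns $D_\sigma$ into multiplication by $x_\sigma$.

Number the sites of $\Lambda$ from $1$ to $M$ along a path that snakes through the box.

**Lemma 1.** *(a) A local function $\Psi$ equals $\partial q$ for a local flow on the bonds inside $\Lambda$ if and only if $\hat\Psi(z,\dots,z)=0$ for every outside configuration. One such flow is given on the bonds $m\to m+1$ of the path by*

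$$
\hat q_m=\frac{\hat\Psi_m-\hat\Psi_{m+1}}{x_{m+1}-x_m}, \tag{6}
$$

*where $\hat\Psi_m$ is $\hat\Psi$ with $x_1,\dots,x_m$ all set equal to $x_m$.*

*(b) A local flow satisfies $\partial q=0$ if and only if it is a circulation.*

**Lemma 2.** *A local function $\Psi$ satisfies $\sum_i\tau^i\Psi=0$ on all large rings if and only if $\Psi=\tau h-h$ for a local function $h$.*

Lemma 2 is the standard telescoping criterion; compare [8, 16]. The algebra behind Lemma 1(b) is the exactness of the Koszul complex [20]. Both lemmas are proved in the Appendix.

## 3. Particle hopping on a ladder with factorized steady state

We begin with the setting of section 3 of [11], extended to $k$ legs. The weight is $W=\prod_if(\eta_i)$, and all rates depend only on the state $a$ of the departure rung. Let $u_s^+(a)$ and $u_s^-(a)$ be the right and left hop rates on leg $s$. Put

$$
w_s(a)=\frac{f(a-\delta_s)}{f(a)},\qquad w_{st}(a)=\frac{f(a-\delta_s-\delta_t)}{f(a)},
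$$

where $f$ vanishes if an occupation is negative.

**Theorem 1.** *Fix $L\ge3$. The FSS is stationary for all $N$ if and only if both of the following hold.*

*(i) There are constants $p_s^\pm$ and a real $k\times k$ matrix $A$ such that*

$$
u_s^+=p_s^+w_s+\sum_tA_{st}w_{st},\qquad u_s^-=p_s^-w_s-\sum_tA_{ts}w_{st}. \tag{7}
$$

*(ii) The hops inside a single isolated rung preserve $f$.*

*Proof.* Write $u_s^\pm(a)=w_s(a)\,b_s^\pm(a-\delta_s)$. Let $f(a)B(a)$ be the net flux into the state $a$ of an isolated rung. The master equation is

$$
\sum_i\Big\{B(\eta_i)+\sum_s\big[b_s^+(\eta_i)w_s(\eta_{i+1})+w_s(\eta_i)b_s^-(\eta_{i+1})-u_s^+(\eta_i)-u_s^-(\eta_i)\big]\Big\}=0. \tag{8}
$$

Let $E(a,a')$ be the left side when rungs 1 and 2 are in states $a$ and $a'$ and all other rungs are empty. For $L\ge3$ only the term $i=1$ involves both states. Since $w_s(0)=0$, the identity $E(a,a')-E(a,0)-E(0,a')+E(0,0)=0$ becomes

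$$
\sum_s\Big\{\big[b_s^+(a)-b_s^+(0)\big]w_s(a')+w_s(a)\big[b_s^-(a')-b_s^-(0)\big]\Big\}=0. \tag{9}
$$

Now $w_t(\delta_s)$ is nonzero exactly when $t=s$. Taking $a'=\delta_s$ therefore gives $b_s^+=p_s^++\sum_tA_{st}w_t$, with constant coefficients. Inserting this in (9) and taking $a=\delta_t$ gives $b_t^-=p_t^--\sum_sA_{st}w_s$. This is (7).

Next substitute (7) in (8). The incoming terms containing $A$ cancel for each $i$. The outgoing ones sum to $\sum_{s,t}(A_{st}-A_{ts})w_{st}=0$. The terms containing $p_s^\pm$ cancel in the sum over $i$. Given (7), equation (8) is thus equivalent to $\sum_iB(\eta_i)=0$. As $B(0)=0$, this holds for all configurations exactly when $B\equiv0$. ∎

The constants must keep the rates nonnegative. If the $w_s$ are bounded, any $p_s^\pm>0$ and any sufficiently small $A$ will do.

For two legs write $a=(n,m)$, and let $u$ and $v$ be the upward and downward rates. The rung states with fixed $n+m$ form a finite chain, so (ii) is detailed balance:

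$$
u(n+1,m)f(n+1,m)=v(n,m+1)f(n,m+1).
$$

The general solution has eight constants and one free function. The four-parameter family of [11], which extends that of [8], is the case with $A$ diagonal, $p_s^++p_s^-=1$, $u=w_1$ and $v=w_2$.

The sum rule of [11] is $u_1^++u_1^-=u=w_1$, and likewise for the second leg. In general, (7) gives

$$
u_1^++u_1^-=(p_1^++p_1^-)w_1+(A_{12}-A_{21})w_{12},
$$

so the rule is not necessary. The examples below show that it is not sufficient.

### 3.1 Calculation of current

Using $\langle w_s\rangle=z$ and $\langle w_{st}\rangle=z^2$, the current in leg $s$ is

$$
J_s=(p_s^+-p_s^-)\,z+\sum_t(A_{st}+A_{ts})\,z^2. \tag{10}
$$

Hence, for any $f$ and any number of legs, *each leg current and the total current reverse at most once as the density increases.* Re-entrance with density is impossible in this class.

The currents reported for the two worked examples of [11] are not of the form (10). Both examples obey the sum rule, but both violate (7).

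In the first, $f=(mn+n+2)/2$. With $\kappa=(\alpha/4)^2$, the right hop rate in the lower leg gives

$$
b_1^+(n,m)=\frac{mn+\kappa(m+n+1)}{mn+n+2}.
$$

For $n=0$ and $m\ge1$ we have $w_1=0$ and $w_2=1$, so $b_1^+$ must be constant there. This forces $\kappa=0$. The states $(0,0)$, $(1,0)$ and $(0,1)$ then give $p_1^+=A_{11}=A_{12}=0$, which contradicts $b_1^+(1,1)=1/4$.

In the second example, at the plotted value $\nu=1$, the weight is factorized with $f=(n+2)/[(n+1)(m+1)]$. On occupied sites $u_s^\pm=(w_s\pm c_s)/2$, where $c_1=\alpha^2/2-1$ and $c_2=1-\alpha$ never vanish together. Suppose $c_s\ne0$, and put $n$ particles on leg $s$ and none on the other leg. Then (7) requires the points $(w_s(n),1/w_s(n+1))$ to be collinear. For $n=0,1,2$ they are

* leg 1: $(0,\frac34)$, $(\frac43,\frac89)$, $(\frac98,\frac{15}{16})$;
* leg 2: $(0,\frac12)$, $(2,\frac23)$, $(\frac32,\frac34)$.

Neither triple is collinear.

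These two models may still show current reversal, but the weights assigned to them are not their exact steady states. Section 4.2 gives exact re-entrant dynamics for the same weights.

## 4. Ladder with pair or cluster factorized steady state

We now allow any weight (1) and rates of any finite range. The transfer matrix is indexed by blocks of $K$ rungs. Its nonzero entries are

$$
T_{(a_1,\dots,a_K),(a_2,\dots,a_{K+1})}=g(a_1,\dots,a_{K+1})\,z^{|a_{K+1}|},
$$

and $\langle\!\langle1\rangle\!\rangle=\mathrm{Tr}\,T^L$.

Let $h$ be a function of rungs $1,\dots,\ell+K$, with $\ell>K$. Fix the first $K$ of these rungs to $\mathbf a$ and the last $K$ to $\mathbf b$, and define

$$
C^h_{\mathbf{ab}}(z)=\sum_{\eta_{K+1},\dots,\eta_\ell}h(\eta)\prod_{i=1}^{\ell}g(\eta_i,\dots,\eta_{i+K})\,z^{|\eta_{i+K}|}. \tag{11}
$$

For $h=1$ this is $T^\ell$. Extending the window of $h$ by one rung on the left or right replaces $C^h$ by $TC^h$ or $C^hT$.

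Call a matrix $C$ of formal power series *admissible* if each entry $C_{\mathbf{ab}}$ is divisible by $z^{|\mathbf b|}$. This makes the products and traces below well defined.

Every $C^h$ is admissible. Conversely, every admissible $C$ equals $C^h$ for the following function $h_C$. Suppose that rungs $K+1,\dots,\ell$ are empty except for $n\ge0$ particles at site $(K+1,1)$. Then $h_C$ is the coefficient of $z^{n+|\mathbf b|}$ in $C_{\mathbf{ab}}$, divided by the product of the factors $g$ in (11). On all other configurations $h_C=0$.

Now apply (5) in the box $\Lambda=\{K+1,\dots,\ell+1\}$, with the neighbouring blocks fixed to $\mathbf a$ and $\mathbf b$. Here $W_\Lambda=\prod_{i=1}^{\ell+1}g(\eta_i,\dots,\eta_{i+K})$, so

$$
z^{|\mathbf b|}\,\widehat{(\tau h-h)}(z,\dots,z)=\big(TC^h-C^hT\big)_{\mathbf{ab}}. \tag{12}
$$

If $C$ commutes with $T$, Lemma 1(a) applies to $\Psi=\tau h_C-h_C$. Equation (6) then gives an explicit local flow $q^{\ell,C}$ with

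$$
\partial q^{\ell,C}=\tau h_C-h_C .
$$

We call this flow the *drive* $(\ell,C)$.

**Theorem 2.** *Finite range rates preserve $W$ if and only if they have the form (4) with*

$$
j=\bar q,\qquad q=q^{\ell,C}+\text{a circulation}, \tag{13}
$$

*for some $\ell>K$ and some admissible matrix $C$ satisfying $CT=TC$.*

*Two drives $(\ell,C)$ and $(\ell',C')$ give the same family of fluxes (13) if and only if*

$$
CT^{M-\ell}-C'T^{M-\ell'}=c\,T^M \tag{14}
$$

*for some integer $M\ge\ell,\ell'$ and some real constant $c$.*

*Proof.* **Sufficiency.** A flow of the form (13) has $\partial q=\tau h_C-h_C$. The translates of this function sum to zero, so (3) holds.

**A comparison.** Suppose $\partial q=\tau h-h$ and $\partial q'=\tau h'-h'$, where $C^h=C^{h'}$ on a common window $1,\dots,\ell+K$. In the box $\{K+1,\dots,\ell\}$, the transform of $h-h'$ vanishes when all $x_\sigma=z$. Lemma 1(a) gives a local flow $p$ with $h-h'=\partial p$. Then

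$$
\partial\,(q-q'-\tau p+p)=0 .
$$

By Lemma 1(b) the flow in parentheses is a circulation. Since $\overline{\tau p}=\bar p$, the difference $\bar q-\bar q'$ is the sum of the translates of that circulation.

**Necessity.** Let $j=\bar q$ solve (3). By Lemma 2, $\partial q=\tau h-h$ for a local $h$. Shift $q$ and $h$ together, and choose $\ell>K$ so large that $h$ depends only on rungs $1,\dots,\ell+K$ and the bonds of $q$ lie in $\{K+1,\dots,\ell+1\}$. Lemma 1(a) and (12) show that $C=C^h$ commutes with $T$. The comparison with $q'=q^{\ell,C}$ gives (13).

**Equivalence of drives.** Put $h=h_C$ and $h'=h_{C'}$. If (14) holds, then $h$ and $h'+c$ have the same matrix on the window $1,\dots,M+K$, and the comparison applies.

Conversely, suppose that $\bar{y}=0$, where $y$ is $q^{\ell,C}-q^{\ell',C'}$ minus a circulation. Write $y=\sum_i\tau^iy^{(i)}$ as a finite sum, with every $y^{(i)}$ on the same unit cell. The condition $\bar y=0$ says that $\sum_iy^{(i)}=0$. Hence

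$$
y=\sum_i(\tau^i-1)y^{(i)}=\tau p-p
$$

for a local flow $p$. Applying $\partial$ shows that the local function $h-h'-\partial p$ is shift invariant, so it is a constant $c$. Enlarge the window until its interior contains the bonds of $p$. The matrix of $\partial p$ then vanishes by Lemma 1(a), and (14) follows. ∎

By the comparison step, $q^{\ell,C}$ may be replaced by any local flow with $\partial q=\tau h-h$ and $C^h=C$. In particular, $(\ell,C)$ and $(\ell+1,CT)$ are equivalent.

### 4.1 Calculation of current

Let a dot denote $z\,d/dz$. On every sufficiently large finite ring, the total current of the dynamics (13) is

$$
J(z)=\frac{\mathrm{Tr}\big[(\dot C\,T-\ell\,C\,\dot T)\,T^{L-\ell-1}\big]}{\mathrm{Tr}\,T^L}. \tag{15}
$$

Circulations therefore do not affect the total current, although loops can move current from one leg to another.

To prove (15), take $X=\sum_{i=1}^Li\,|\eta_i|$, and place $q$ so that none of its bonds joins rungs $L$ and $1$. From (2), for $\sigma=(i,s)$,

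$$
\langle\!\langle XD_\sigma F\rangle\!\rangle=z\langle\!\langle(X+i)F\rangle\!\rangle .
$$

Thus $\langle\!\langle X\,\partial q\rangle\!\rangle$ is $z$ times the sum of $\langle\!\langle q_e\rangle\!\rangle$ over the bonds along the legs. By translation invariance this equals $J\,\mathrm{Tr}\,T^L$.

On the other hand, $\partial q=\tau h-h$ and $\tau^{-1}X-X=|\eta|-L|\eta_L|$. Therefore

$$
J\,\mathrm{Tr}\,T^L=\langle\!\langle|\eta|\,h\rangle\!\rangle-L\,\langle\!\langle|\eta_L|\,h\rangle\!\rangle .
$$

We have $\langle\!\langle h\rangle\!\rangle=\mathrm{Tr}\,CT^{L-\ell}$. Because $C$ commutes with $T$, a factor $\dot T$ gives the same trace in every position. Hence

$$
\begin{aligned}
\langle\!\langle|\eta_L|\,h\rangle\!\rangle&=\mathrm{Tr}\,C\dot TT^{L-\ell-1},\\
\langle\!\langle|\eta|\,h\rangle\!\rangle&=\mathrm{Tr}\,\dot CT^{L-\ell}+(L-\ell)\,\mathrm{Tr}\,C\dot TT^{L-\ell-1}.
\end{aligned}
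$$

Combining these expressions gives (15).

### 4.2 Prescribed currents and re-entrance with density

The matrices $C=\phi(z)T^\ell$, with $\phi$ a scalar series, commute with $T$ for every weight. These *scalar drives* have a closed form.

**Theorem 3.** *Let $W$ be any weight (1), and choose any series $J_s(z)=\sum_{m\ge1}J_{s,m}z^m$, one for each leg. Put $j_e=0$ on the rungs. On each bond $e=(\sigma,\sigma')$ of leg $s$, put*

$$
j_e(\eta)=\sum_{m\ge1}\frac{J_{s,m}}{m}\sum_{n=0}^{m-1}\frac{W\big(\eta-n\delta_\sigma-(m-1-n)\delta_{\sigma'}\big)}{W(\eta)}, \tag{16}
$$

*omitting terms with a negative occupation. Then the rates (4) preserve $W$, and the current in leg $s$ is exactly $J_s(z)$.*

*Proof.* The sum is finite at each configuration, and the ratio in (16) equals $D_\sigma^nD_{\sigma'}^{m-1-n}1$. Put $\phi_s(z)=\sum_mJ_{s,m}z^m/m$. Since the operators commute,

$$
\nabla_ej_e=\phi_s(D_{\sigma'})1-\phi_s(D_\sigma)1 ,
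$$

which telescopes along the leg. Each ratio in (16) has average $z^{m-1}$, so $z\langle j_e\rangle=J_s(z)$. ∎

Here $h=\sum_s\phi_s(D_{(K+1,s)})1$, whose matrix is $C^h=\big(\sum_s\phi_s\big)T^\ell$. For one leg and a FSS, (16) solves the misanthrope condition of [3, 8]; compare the recursive solution in [4].

Choose fugacities $0<z_1<\dots<z_n$ inside the domain of convergence, and take $J_s=z\prod_m(z-z_m)$. The current in leg $s$ then reverses at exactly the corresponding $n$ densities. Different legs can be given different reversal points. For polynomial $J_s$, the rates are bounded whenever $\mu_e$ and the ratios $D_\sigma1$ are bounded.

The flux (16) across the bond from rung $i$ to rung $i+1$ depends on rungs $i-K,\dots,i+K+1$. For a FSS it depends only on rungs $i$ and $i+1$. The restriction found in section 3.1 thus disappears as soon as the rates may depend on the arrival rung.

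As an example, take the weight $f(n,m)=(mn+n+2)/2$ of [11], for which

$$
F(z)=\sum_{n,m}f(n,m)z^{n+m}=\frac{2z^2-3z+2}{2(1-z)^4},\qquad \rho=\frac{zF'(z)}{2F(z)} .
$$

Set $\mu_e=1$ on all bonds, and let $j_e$ vanish except on the lower leg. There take

$$
j_e=\tfrac29-\tfrac12\,(w_1+w_1')+\tfrac13\,(w_{11}+w_1w_1'+w_{11}'),
$$

where a prime refers to the right-hand rung of the bond. The rates (4) are bounded and irreducible, and the total current is

$$
J=z\left(z-\tfrac13\right)\left(z-\tfrac23\right).
$$

It flows to the right for $\rho<17/22$, to the left for $17/22<\rho<31/8$, and to the right again for $\rho>31/8$.

### 4.3 Weights of rank one and two

Let $K=1$ and $g(a,b)=\langle\alpha(a)|\beta(b)\rangle$ with vectors of finite dimension, as in [6, 11]. Write $T=UV$, where $U$ has rows $\langle\alpha(a)|$ and $V$ has columns $z^{|b|}|\beta(b)\rangle$. The reduced transfer matrix is

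$$
\Theta(z)=VU=\sum_az^{|a|}\,|\beta(a)\rangle\langle\alpha(a)| .
$$

A drive $(\ell,C)$ is equivalent to $(\ell+2,TCT)$. Moreover $TCT=U\Gamma V$, where $\Gamma=VCU$ commutes with $\Theta$. Conversely, every matrix $\Gamma$ of power series that commutes with $\Theta$ gives a drive $U\Gamma V$. Finding all drives is therefore a problem about finite matrices.

**Corollary.** *(a) If the vectors have dimension at most two, every drive is equivalent to one with $C=\phi_0(z)T+\phi_1(z)T^2$, for scalar series $\phi_0$ and $\phi_1$.*

*(b) Suppose the dimension is one, or it is two and $\det\Theta\equiv0$. Then the net flux of any finite range dynamics preserving $W$ is the flux (16) on one leg, built from the total current $J(z)$, plus the translates of a circulation. The total current vanishes identically exactly when the circulation alone suffices.*

*Proof.* (a) Dimension one is immediate. In dimension two, $\Theta(0)$ has determinant zero and trace $g(0,0)>0$, so it is not a multiple of the identity. There is thus a constant vector $\omega$ such that $\omega$ and $\Theta(0)\omega$ are independent. Then $\omega$ and $\Theta\omega$ form a basis over the formal power series. Write $\Gamma\omega=(\phi_0+\phi_1\Theta)\omega$. Commutation gives the same identity on $\Theta\omega$, so $\Gamma=\phi_0+\phi_1\Theta$ and $U\Gamma V=\phi_0T+\phi_1T^2$.

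(b) Here $\Theta^2=\lambda\Theta$ with $\lambda=\mathrm{Tr}\,\Theta$, and hence $T^3=\lambda T^2$. The series $\lambda$ is invertible because $\lambda(0)>0$. The drive $(\ell,\phi_0T+\phi_1T^2)$ is therefore equivalent to $(\ell+1,\phi T^{\ell+1})$, with $\phi=(\phi_0+\lambda\phi_1)\lambda^{1-\ell}$. Equation (15) gives $J=\dot\phi$. This determines $\phi$ up to a constant, which is immaterial by (14). ∎

Part (b) covers every FSS. It also covers the PFSS weights of [11] for all $\nu$, since their $2\times2$ transfer matrix has a zero eigenvalue. For all the ladder weights considered there, the solution is thus fully explicit.

In dimension two with $\det\Theta\not\equiv0$, scalar drives are not enough. If $(\ell,T^{\ell-1})$ were equivalent to a scalar drive, (14) would give $T^{M-1}=\phi T^M$ for some series $\phi$. Multiplying by $V$ and $U$ and cancelling $\Theta^M$ would give $1=\phi\,\Theta$. This is impossible because $\det\Theta(0)=0$.

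## 5. Other nonequilibrium lattice models

### 5.1 Zero range process in higher dimensions

Place a rung at each point of a $d$-dimensional torus. Allow hops by the vectors $y$ of a finite set that is symmetric under $y\to-y$, and assume that these vectors are nonzero and distinct on the torus. Let $u_s^y(a)$ be the rate on leg $s$, depending only on the departure rung.

The proof of Theorem 1 applies with the two occupied rungs at $0$ and $y$. A FSS is stationary exactly when condition (ii) holds and

$$
u_s^y=p_s^yw_s+\sum_tA^y_{st}w_{st},\qquad A^{-y}_{st}=-A^y_{ts}.
$$

Setting the rung rates to zero gives the result for $k$ conserved species.

For $k=1$ the condition is $u^y(n)=w(n)[p^y+A^yw(n-1)]$ with $A^{-y}=-A^y$. This contains the two-dimensional family in the Appendix of [11] and shows that no other functional form occurs. The condition given in [12] is the case $A^y=0$. Positivity forces this case when $w$ is unbounded, but not when $w$ is bounded, as the examples of [8] already show.

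### 5.2 Longer hops and conserved species

Theorem 2 remains true when bonds of longer finite length are added, such as next nearest neighbour hops. One includes among the loops those formed by a new bond and a nearest neighbour path between its ends. The proof of Lemma 1 is unchanged. Equation (15) also holds, with each hop weighted by its displacement along the ladder.

If the rung bonds are removed, the legs become separately conserved species. In Lemma 1 one then uses one path and one fugacity $z_s$ for each leg. The condition in part (a) is vanishing at $x_{(i,s)}=z_s$, and there are no plaquettes. The function $h_C$ uses all sites of rung $K+1$, one for each fugacity. With these changes Theorem 2 holds with the transfer matrix $T(z_1,\dots,z_k)$.

## 6. Summary

We have parametrized all finite range hop rates on a ladder that preserve a given positive cluster factorized weight. Apart from a reversible part, loops and squares, the only freedom is a matrix commuting with the transfer matrix. That matrix determines the total current exactly. For all factorized weights, and for the pair factorized weights of [11], it reduces to one scalar series, which is fixed by the current.

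For a FSS with rates depending only on the departure rung, the currents are quadratic in the fugacity and reverse at most once. Once the arrival rung matters, any number of reversals can be placed at chosen densities. The same holds for every cluster weight when the rates have the range stated in section 4.2.

The results assume periodic boundaries and unbounded occupation. Theorem 2 does not give a representation of minimal range. For weights of higher or infinite rank it leaves the commutation relation as a linear problem, although the scalar drives are always explicit.

## Appendix

**Proof of Lemma 1(a).** We have $\widehat{\partial q}=\sum_e(x_{\sigma'}-x_\sigma)\hat q_e$, which vanishes when all variables are equal.

Conversely, $\hat\Psi_m-\hat\Psi_{m+1}$ vanishes at $x_m=x_{m+1}$. Each of its homogeneous parts is therefore divisible by $x_{m+1}-x_m$, and (6) defines a power series. Summing along the path gives

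$$
\sum_m(x_{m+1}-x_m)\,\hat q_m=\hat\Psi_1-\hat\Psi_M=\hat\Psi .
$$

The outside configuration enters only through $\Psi$ and $W_\Lambda$, so $q$ is local. ∎

**Proof of Lemma 1(b).** A loop has $\partial q=0$ because the operators $\nabla_e$ sum to zero around a plaquette. A square has $\partial q=0$ because these operators commute.

Now let $\partial q=0$, and choose a box containing the bonds of $q$. A bond $e$ off the snake path closes a circuit with part of that path, and this circuit is a signed sum of plaquettes. Subtracting the corresponding loops with amplitude $q_e$ removes the flow on $e$. We may thus assume that $q$ lives on the path.

The differences $y_m=x_{m+1}-x_m$, together with $x_1$, are linear coordinates. In these coordinates

$$
\sum_{m=1}^{M-1}y_m\hat q_m=0 .
$$

Suppose that $q_m=0$ for all $m>n$. Setting $y_1=\dots=y_{n-1}=0$ shows that $y_n\hat q_n$ vanishes there. Power series have no zero divisors, so $\hat q_n$ vanishes there too. Every monomial of $\hat q_n$ therefore contains some $y_m$ with $m<n$. Grouping the monomials by the smallest such index gives

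$$
\hat q_n=\sum_{m<n}y_m\hat\chi_m .
$$

The functions $\chi_m$ are local, because this operation is performed separately for each outside configuration and only finitely many outside rungs matter.

For each $m<n$, subtract the square with value $\nabla_m\chi_m$ on bond $n$ and $-\nabla_n\chi_m$ on bond $m$. This removes $q_n$, changes only earlier bonds and preserves $\partial q=0$. Repeat for $n=M-1,\dots,2$. The remaining equation $y_1\hat q_1=0$ gives $q_1=0$. ∎

**Proof of Lemma 2.** If $\Psi=\tau h-h$, the sum of its translates telescopes.

Conversely, let $\Psi$ depend on $M$ consecutive rungs, and take $L\ge2M-1$. The empty configuration gives $\Psi(0,\dots,0)=0$. Writing $0^n$ for $n$ empty rungs, define

$$
h(a_1,\dots,a_{M-1})=\sum_{n=1}^{M-1}\Psi(0^{M-n},a_1,\dots,a_n).
$$

Evaluate $\sum_i\tau^i\Psi=0$ on the configuration with $a_1,\dots,a_M$ on consecutive rungs and all other rungs empty. The result is

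$$
h(a_1,\dots,a_{M-1})+\Psi(a_1,\dots,a_M)+R(a_2,\dots,a_M)=0,
$$

where $R$ collects the windows that begin after the first rung. For $a_1=0$, the first two terms add up to $h(a_2,\dots,a_M)$. Hence $R=-h(a_2,\dots,a_M)$, and $\Psi=\tau h-h$. ∎
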